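\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Smile Asymptotics without Regular Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the tail-wing formulae of Benaim and Friz, assuming neither regular variation nor any moment beyond the forward price. We also prove a tail-wing formula for every risk-neutral return. It holds outside a set of log-strikes of finite measure, and its remainder has optimal constants. No strikes need to be excluded in stochastic volatility models with imperfect correlation, whatever the volatility process.
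\end{abstract}

\section{Introduction}

Let $X$ be a risk-neutral return, that is, a real random variable with $\E e^{X}=1$. Its distribution function is $F$, and $\bar F=1-F$. Statements involving $f$ refer to a fixed version of the density, which is then assumed to exist. Call and put prices are $c(k)=\E(e^X-e^k)^+$ and $p(k)=\E(e^k-e^X)^+$. The implied volatility $V(k)$ solves $c_{BS}(k,V(k))=c(k)$, where
\[
c_{BS}(k,\sigma)=\Phi(-k/\sigma+\sigma/2)-e^k\Phi(-k/\sigma-\sigma/2).
\]
Limits are taken as $k\to\infty$, the symbol $\sim$ means that the ratio tends to one, and $R_\alpha$ is the class of regularly varying functions of index $\alpha$. Put
\[
\psi[x]=2\bigl(\sqrt{1+x}-\sqrt x\bigr)^2,\qquad x\ge0 .
\]

The tail-wing formula of Benaim and Friz \cite{BF}, a refinement of Lee's moment formula \cite{Lee}, reads
\begin{equation}\label{weak}
V^2/k\sim\psi[h(k)/k].
\end{equation}
In the right wing $V=V(k)$, and $h(k)$ is $-k-\log\bar F(k)$ or $-k-\log f(k)$. They prove it when $-\log\bar F$, respectively $-\log f$, lies in $R_\alpha$ with $\alpha>0$ and
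\begin{equation}
\E e^{(1+\epsilon)X}<\infty\quad\text{for some }\epsilon>0. \tag{IR}
\end{equation}
In the left wing $V=V(-k)$, the function $h(k)$ is $-\log F(-k)$ or $-\log f(-k)$, and their moment condition (IL) is $\E e^{-\epsilon X}<\infty$ for some $\epsilon>0$. We determine exactly which returns satisfy these formulae, and what replaces them for the other returns.

In either wing define
\[
A(k)=\tfrac12\,(k/V-V/2)^2,\qquad\text{so that}\qquad V^2/k=\psi[A(k)/k]
\]
for large $k$ (see Lemma \ref{pricevol}). We say that the wing \emph{follows} $h$ if $A\sim h$, that is, if
\begin{equation}\label{strong}
V^2/k=\psi\bigl[(1+o(1))\,h(k)/k\bigr].
\end{equation}
Since $\psi[\sinh^2s]=2e^{-2s}$, we have $\psi[x]\sim\psi[y]$ if and only if $1+x\sim1+y$. Hence (\ref{weak}) says that $k+A\sim k+h$. Under (IR), respectively (IL), Lee's formula gives $\liminf A/k>0$, and then \emph{(\ref{weak}) and (\ref{strong}) are the same statement}. In general (\ref{strong}) is stronger. If $h=o(k)$, then (\ref{weak}) only gives $V\sim\sqrt{2k}$, whereas (\ref{strong}) gives $\sqrt{2k}-V\sim\sqrt{2h}$.

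\begin{definition}
Let $h$ be measurable, finite for large $k$, and tend to $+\infty$. We call $h$ tame, and write $h\in\cT$, if
\begin{equation}
\hat h(k):=\inf_{x\ge k}h(x)\sim h(k) \tag{M}
\end{equation}
and
\begin{equation}
h\bigl(k+e^{-\epsilon h(k)}\bigr)\sim h(k)\quad\text{for every }\epsilon>0. \tag{J}
\end{equation}
We write $h\in\cB$ if, in addition,
\begin{equation}
h(k)/\log k\to\infty. \tag{G}
\end{equation}
\end{definition}

Condition (M) is asymptotic monotonicity, and (J) forbids growth by a fixed factor over an exponentially short interval. The class $\cB$ contains every $R_\alpha$ with $\alpha>0$. It also contains $(\log k)^2$, $k^2(2+\sin\log k)$, $e^k$ and $\exp(e^k)$.

\begin{theorem}[Right-tail-wing formula]\label{right}
Let $X$ be unbounded above and put
\[
\gamma(k)=-k-\log f(k),\qquad g(k)=-k-\log\bar F(k),
\]
\[
u(k)=-\log\E[e^X;X>k].
\]
\begin{enumerate}
\item[(i)] The right wing follows $\gamma$ if and only if $\gamma\in\cB$.
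\item[(ii)] It follows $g$ if and only if $g\in\cB$.
\item[(iii)] It follows $u$ if and only if $u\in\cT$, and also if and only if $A\in\cT$.
\end{enumerate}
Moreover $\gamma\in\cB\implies g\in\cB\implies u\in\cT$.

The weaker relation (\ref{weak}) holds with $h=g$ if and only if $-\log\bar F\in\cT$ and
\begin{equation}
\log\E[e^{X-k}\mid X>k]=o\bigl(-\log\bar F(k)\bigr). \tag{O}
\end{equation}
If $\gamma\ge0$ eventually, it holds with $h=\gamma$ if and only if $-\log f\in\cT$ and (O) holds.
\end{theorem}

\begin{theorem}[Left-tail-wing formula]\label{left}
Let $X$ be unbounded below and put
\[
\gamma(k)=-\log f(-k),\qquad u(k)=-\log F(-k).
\]
\begin{enumerate}
\item[(i)] The left wing follows $\gamma$ if and only if $\gamma\in\cB$.
\item[(ii)] It follows $u$ if and only if $u\in\cT$, and also if and only if $A\in\cT$.
\end{enumerate}
Moreover $\gamma\in\cB\implies u\in\cT$. The weaker relation (\ref{weak}) holds with $h=u$ if and only if $k+u(k)\in\cT$.
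\end{theorem}

The next result needs no condition on the tail.

\begin{theorem}[Universal tail-wing formula]\label{univ}
Fix a wing on whose side $X$ is unbounded, and take $u$ from Theorem \ref{right} or Theorem \ref{left} accordingly.
\begin{enumerate}
\item[(i)] Define $\theta(k)$, for large $k$, by
\[
V^2/k=\psi\bigl[\bigl(u(k)+\theta(k)\log u(k)\bigr)/k\bigr].
\]
There is a set $E$ of finite Lebesgue measure such that
\[
\liminf_{k\to\infty}\theta(k)\ge-\frac32,\qquad
\limsup_{k\to\infty,\ k\notin E}\theta(k)\le\frac12 .
\]
Neither constant can be improved, even by discarding a further set of finite measure, and $E$ cannot be omitted.
\item[(ii)] Put
\begin{equation}\label{Lambda}
\Lambda(k)=\inf_{t>0}\bigl\{u(k+t)-\log(1-e^{-t})\bigr\}.
\end{equation}
For each $k_0>0$ there is a constant $C$, depending only on $k_0$, such that
\[
\psi[\Lambda(k)/k]\le V^2/k\le\psi\bigl[(\Lambda(k)-3\log\Lambda(k))/k\bigr]
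\]
whenever $k\ge k_0$ and $\Lambda(k)\ge C$.
\item[(iii)] In the right wing, $u\sim\hat g$ if $g$ satisfies (G). Under (IR), $u=\hat g+O(\log\hat g)$.
\end{enumerate}
\end{theorem}

Since $(\log\psi)'[x]=-1/\sqrt{x(1+x)}$, part (i) gives, outside $E$,
\[
V=\bigl(\sqrt{2u+2k}-\sqrt{2u}\bigr)\Bigl(1+O\Bigl(\frac{\log u}{\sqrt{u(u+k)}}\Bigr)\Bigr).
\]
Thus the left-wing formula of \cite{BF}, in terms of $F$, holds for \emph{every} return unbounded below, outside a set of finite measure. The same is true on the right if the tail is taken under the share measure $e^X\,d\PP$. Under (G), which is much weaker than (IR), one may instead keep $\bar F$ and replace $g$ by its monotone envelope $\hat g$.

We also determine when the right wing gives back the tail $\bar F$ (Proposition \ref{converse}). In Section \ref{examples} we show that $u$ is automatically tame in stochastic volatility models with imperfect correlation, and in L\'evy models with a Brownian part or with jumps towards the wing. This includes the models with no finite higher or negative moments which \cite{BF} leaves aside.

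The passage from option prices to implied volatility is already known in full generality, by work of Gulisashvili \cite{G1}, Gao and Lee \cite{GL} and Tehranchi \cite{Te}. Our Lemma \ref{pricevol} is a version of their results. Our contribution is the passage from tails to prices, where the earlier results known to us give sufficient conditions. Gulisashvili \cite[Section 5]{G1} allows $g\in R_\beta$ with $0<\beta\le1$, and obtains remainders under additional smoothness assumptions. In \cite{G2} he characterizes the existence of the limit in Lee's formula in terms of option prices, and gives sufficient conditions on the tail. Caravenna and Corbetta \cite{CC} remove (IL) and let the maturity vary, under a hypothesis modelled on regular variation. Raval and Jacquier \cite{RJ} identify $\liminf A(k)/\log k$ in the left wing with the critical moment of $X$.

\section{Elements of the Theory of Tame Functions}

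\begin{lemma}\label{basic}
(a) A function $h\to\infty$ satisfies (M) if and only if it is asymptotically equivalent to a non-decreasing function. The classes $\cT$ and $\cB$ are closed under $\sim$.

(b) Let $h\to\infty$ be non-decreasing and locally absolutely continuous. If, for each $\epsilon>0$, we have $h'\le e^{\epsilon h}$ at almost all large $k$, then $h\in\cT$.

(c) $R_\alpha\subset\cB$ for $\alpha>0$.
\end{lemma}

\begin{proof}
(a) The function $\hat h$ is non-decreasing. Conversely, if $h\sim m$ with $m$ non-decreasing, then $\hat h\sim\hat m=m$. In that case
\[
h(k+e^{-\epsilon h(k)})\sim m(k+e^{-\epsilon h(k)}),
\]
and eventually $m/2\le h\le2m$. As $m$ is monotone and $\epsilon$ is arbitrary, (J) for $h$ is equivalent to (J) for $m$. Closure under $\sim$ follows.

(b) The function $w=e^{-\epsilon h/2}$ satisfies $|w'|\le1$ at almost all large $k$. Hence $w(k+w(k)^2)\ge w(k)/2$ eventually, that is,
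\[
h(k+e^{-\epsilon h(k)})\le h(k)+(2/\epsilon)\log2 .
\]

(c) For $h\in R_\alpha$ with $\alpha>0$ it is classical that $\hat h\sim h$, that $h(\lambda k)/h(k)\to\lambda^\alpha$ uniformly for $\lambda\in[1,2]$, and that $h(k)\ge k^{\alpha/2}$ eventually \cite[Section 1.5]{BGT}. These facts give (M), (J) and (G).
\end{proof}

The argument of \cite{BF} rests on Bingham's lemma \cite[Theorem 4.12.10]{BGT}, which is the relation $I\sim h$ below for $h\in R_\alpha$, $\alpha>0$. Its exact range of validity is $\cB$.

\begin{theorem}[Exact form of Bingham's lemma]\label{bingham}
Let $h\to\infty$ be measurable and eventually finite, with $e^{-h}$ integrable near $+\infty$. Put $I(k)=-\log\int_k^\infty e^{-h(x)}dx$. Then $I\sim h$ if and only if $h\in\cB$.
\end{theorem}

\begin{proof}
For $0<\epsilon<1$,
\begin{equation}\label{split}
\int_k^\infty e^{-h(x)}dx\le e^{-(1-\epsilon)\hat h(k)}\int_k^\infty e^{-\epsilon h(x)}dx .
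\end{equation}
Under (G) the last integral tends to zero. Therefore
\begin{equation}\label{MG}
\text{(M) and (G)}\implies I\ge(1-o(1))\,h .
\end{equation}
If $h$ is tame, so is the non-decreasing function $\hat h\sim h$. For large $k$ we then have $h\le(1+\epsilon)\hat h(k)$ on $[k,k+e^{-\epsilon\hat h(k)}]$, and the integral of $e^{-h}$ over this interval is at least $e^{-(1+2\epsilon)\hat h(k)}$. Therefore
\begin{equation}\label{MJ}
\text{(M) and (J)}\implies-\log\int_k^{k+1}e^{-h(x)}dx\le(1+o(1))\,h(k).
\end{equation}
Together, (\ref{MG}) and (\ref{MJ}) prove sufficiency.

Now let $I\sim h$. The function $I$ is increasing and locally absolutely continuous, with $I'=e^{I-h}$ almost everywhere. So for each $\epsilon>0$,
\[
e^{-\epsilon I}\le I'\le e^{\epsilon I}
\]
at almost all large $k$. The upper bound gives $I\in\cT$ by Lemma \ref{basic}(b). The lower bound gives $(e^{\epsilon I})'\ge\epsilon$, whence $\liminf I(k)/\log k\ge1/\epsilon$. Thus $I\in\cB$, and so $h\in\cB$.
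\end{proof}

In the rest of this section $u:\mathbb R\to[0,\infty)$ is any non-decreasing unbounded function, $\Lambda$ is given by (\ref{Lambda}), and $L$ is defined by
\begin{equation}\label{defL}
e^{-L(k)}=\int_0^\infty e^{-t-u(k+t)}\,dt .
\end{equation}
Part (b) of the next lemma uses the device of Borel's growth lemma, familiar from value distribution theory \cite{H}.

\begin{lemma}\label{mono}
(a) We have $u\le L$ and $\Lambda-\log(1+\Lambda)\le L\le\Lambda$.

(b) There is a set $E$ of finite measure such that $L\le u+(1+o(1))\log u$ as $k\to\infty$ outside $E$.

(c) Let $s\in\{0,1\}$, and write $u_s(k)=u(k)+sk$ and $L_s(k)=L(k)+sk$. Then
\[
u_s\in\cT\iff L_s\sim u_s\iff L_s\in\cT .
\]
\end{lemma}

\begin{proof}
(a) By monotonicity, $(1-e^{-t})e^{-u(k+t)}\le e^{-L(k)}\le e^{-u(k)}$ for all $t>0$. This gives $u\le L\le\Lambda$. With $r=1-e^{-t}$ we have $e^{-u(k+t)}\le\min(1,e^{-\Lambda(k)}/r)$, so
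\[
e^{-L}\le\int_0^1\min(1,e^{-\Lambda}/r)\,dr=(1+\Lambda)e^{-\Lambda}.
\]

(b) The function $L$ is non-decreasing. Since $e^{-k-L(k)}=\int_k^\infty e^{-x-u(x)}dx$, it is locally absolutely continuous, and
\begin{equation}\label{ode}
1+L'=e^{L-u}\quad\text{almost everywhere.}
\end{equation}
Choose $k_1$ with $L(k_1)\ge2$ and let $E=\{k\ge k_1:e^{L-u}>1+L\log^2L\}$. Then
\[
|E|\le\int_{k_1}^\infty\frac{L'}{L\log^2L}\,dk<\infty .
\]
Outside $E$ we have $0\le L-u\le\log(1+L\log^2L)$ for $k\ge k_1$. This gives first $L\sim u$ and then the claim.

(c) Put $\Lambda_s(k)=\Lambda(k)+sk$. By (a), $L_s\sim\Lambda_s$. Also
\begin{equation}\label{gap}
\Lambda(k)-u(k)=\inf_{t>0}\Bigl\{\bigl[u(k+t)-u(k)\bigr]+\bigl[-\log(1-e^{-t})\bigr]\Bigr\},
\end{equation}
and both brackets are non-negative. Let $\delta=e^{-\epsilon u_s(k)}$. If $u_s$ satisfies (J), the choice $t=\delta$ bounds (\ref{gap}) by $(\epsilon+o(1))u_s(k)$. Hence $L_s\sim u_s$.

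Conversely, let $L_s\sim u_s$. Then there is $t=t(k)$ for which both brackets are $o(u_s(k))$. The second bracket shows that $t\ge1-e^{-t}\ge\delta$ eventually. The first then gives $u_s(k+\delta)-u_s(k)=o(u_s(k))$, which is (J).

So the first two statements are equivalent, and together they imply the third. Suppose finally that $L_s\in\cT$, and let $y=k-e^{-\epsilon L_s(k)}$. Then $k\le y+e^{-\epsilon L_s(y)}$, so $L_s(k)\sim L_s(y)$. Taking $t=k-y$ in $\Lambda(y)$ gives
\[
L_s(y)\le u_s(k)+\epsilon L_s(k)+\log2 .
\]
Since $\epsilon$ is arbitrary and $u_s\le L_s$, we obtain $L_s\sim u_s$.
\end{proof}

\begin{lemma}\label{dens}
Suppose that $e^{-u(k)}=\int_k^\infty e^{-\gamma(x)}dx$. Then $L\sim\gamma$ if and only if $\gamma\in\cB$, and in that case $u\sim\gamma$.
\end{lemma}

\begin{proof}
If $\gamma\in\cB$, then $u\sim\gamma$ by Theorem \ref{bingham}. So $u$ is tame, and $L\sim u$ by Lemma \ref{mono}(c).

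Conversely, let $L\sim\gamma$. Then $\gamma$ satisfies (M), because $L$ is non-decreasing. By Lemma \ref{mono}(a) and (b), $u\sim\gamma$ outside $E$. Since $u'=e^{u-\gamma}$ almost everywhere, we get $(e^{\epsilon u})'\ge\epsilon$ at almost all large $k\notin E$. This derivative is non-negative on $E$, and $|E|<\infty$. Hence $e^{\epsilon u(k)}\ge\epsilon k-O(1)$ for each $\epsilon>0$. Thus $u$ satisfies (G), and so does $\gamma\sim L\ge u$.

Now (\ref{MG}) gives $u\ge(1-o(1))\gamma$. As $u\le L\sim\gamma$, we have $u\sim\gamma$, and Theorem \ref{bingham} gives $\gamma\in\cB$.
\end{proof}

\section{Right-Wing Smile Asymptotics}

Throughout this section $L=-\log c$. By Lemma \ref{call} below this agrees with (\ref{defL}), and by Lemma \ref{pricevol}
\begin{equation}\label{AL}
A=L-\tfrac12\log L-\log(1+L/k)+O(1).
\end{equation}
In particular $A\sim L$. So (\ref{strong}) means $L\sim h$, and (\ref{weak}) means $k+L\sim k+h$.

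\medskip
\begin{proof}[Proof of Theorem \ref{right}]
By Lemma \ref{call}, $g\ge u\to\infty$ and $e^{-L}=\int_k^\infty e^{-g}$. So (ii) is Theorem \ref{bingham}. Part (iii) is Lemma \ref{mono}(c) with $s=0$, and (i) is Lemma \ref{dens}.

If $\gamma\in\cB$, then $g\ge u\sim\gamma$. On the other hand,
\[
e^{-g(k)}=\int_k^\infty e^{k-x-\gamma(x)}dx\ge e^{-1}\int_k^{k+1}e^{-\gamma(x)}dx,
\]
so $g\le(1+o(1))\gamma$ by (\ref{MJ}). Hence $g\sim\gamma$ and $g\in\cB$. If $g\in\cB$, then $A\sim g$ is tame, and $u\in\cT$ by (iii).

We turn to (\ref{weak}). The left side of (O) is $g-u$, and $-\log\bar F=k+g$. So (O) says that $k+u\sim k+g$. From $e^{-u}=e^{-L}+e^{-g}$ we also have
\begin{equation}\label{min}
u=\min(L,g)+O(1).
\end{equation}
If $k+g\in\cT$ and (O) holds, then $k+u\in\cT$, and Lemma \ref{mono}(c) with $s=1$ gives $k+L\sim k+u\sim k+g$. Conversely, let $k+L\sim k+g$. By (\ref{min}) both are equivalent to $k+u$. This gives (O), and the same lemma gives tameness.

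Finally let $\gamma\ge0$ eventually, so that $-\log f=k+\gamma$ satisfies (G). If $-\log f\in\cT$, then $k+\gamma\sim k+g$ by Theorem \ref{bingham}, and the previous case applies. It remains to show that $k+L\sim k+\gamma$ forces $-\log f\in\cT$. Under this assumption $-\log f$ satisfies (M), so (\ref{MG}) gives $k+g\ge(1-o(1))(k+L)$. Then $k+u\sim k+L$ by (\ref{min}). By Lemma \ref{mono}(c), $k+L$ is tame, and hence so is $-\log f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ} for the right wing]
(i) By definition $A=u+\theta\log u$. From (\ref{AL}),
\[
L-\tfrac32\log L-O(1)\le A\le L-\tfrac12\log L+O(1).
\]
Since $L\ge u$ and $x-\frac32\log x$ is eventually increasing, $A\ge u-\frac32\log u-O(1)$. Outside $E$, Lemma \ref{mono}(b) gives $A\le u+(\frac12+o(1))\log u$. Optimality is proved in Section \ref{further}.

(ii) By Lemma \ref{mono}(a), $L$ is large when $\Lambda$ is. For $k\ge k_0$ and $\Lambda$ large, Lemmas \ref{mono}(a) and \ref{pricevol} give
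\[
\Lambda-\tfrac52\log\Lambda-C'\le A\le L\le\Lambda,
\]
with $C'$ and the threshold depending only on $k_0$. The left side exceeds $\Lambda-3\log\Lambda$ for large $\Lambda$, and $\psi$ is decreasing.

(iii) Since $u\le g$ and $u$ is non-decreasing, $u\le\hat g$. By Lemma \ref{call} and (\ref{split}),
\[
e^{-u(k)}\le e^{-\hat g(k)}+e^{-(1-\epsilon)\hat g(k)}\int_k^\infty e^{-\epsilon g(x)}dx .
\]
Under (G) the integral tends to zero for each fixed $\epsilon$, so $u\sim\hat g$. Under (IR), Markov's inequality gives $g(x)\ge\eta x$ for some $\eta>0$ and all large $x$. The choice $\epsilon=1/\hat g(k)$ then yields $e^{-u}\le(1+e\hat g/\eta)e^{-\hat g}$.
\end{proof}

\begin{lemma}\label{call}
With the notation of Theorem \ref{right},
\[
c(k)=\int_k^\infty e^{-g(x)}dx=\int_0^\infty e^{-t-u(k+t)}dt=e^{-u(k)}-e^{-g(k)} .
\]
If $X$ has a density, then $e^{-u(k)}=\int_k^\infty e^{-\gamma(x)}dx$.
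\end{lemma}

\begin{proof}
Take expectations in
\begin{align*}
(e^X-e^k)^+&=\int_k^\infty e^x1_{\{X>x\}}dx=e^X\int_0^\infty e^{-t}1_{\{X>k+t\}}dt\\
&=e^X1_{\{X>k\}}-e^k1_{\{X>k\}} .
\end{align*}
The last assertion holds because $e^{-\gamma(x)}=e^xf(x)$.
\end{proof}

\begin{lemma}\label{pricevol}
For each $k_0>0$ there is a constant $C$ with the following property. Let $k\ge k_0$ and $\sigma>0$, and put $L=-\log c_{BS}(k,\sigma)$ and $A=\frac12(k/\sigma-\sigma/2)^2$. If $L\ge C$, then $\sigma^2/k=\psi[A/k]$ and
\[
\bigl|A-L+\tfrac12\log L+\log(1+L/k)\bigr|\le C .
\]
\end{lemma}

\begin{proof}
See Section \ref{appendix}.
\end{proof}

\begin{remark}
Under (IR), $-\log\bar F\in R_\alpha$ implies $g\in R_\alpha$, and $-\log f\in R_\alpha$ implies $\gamma\sim g\in R_\alpha$; see \cite[Section 3]{BF}. So Theorem \ref{right} contains the formulae of \cite{BF}, by Lemma \ref{basic}(c). When $h(k)/k\to\infty$, both (\ref{weak}) and (\ref{strong}) reduce to $V^2\sim k^2/(2h)$.
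\end{remark}

Theorem \ref{right}(iii) and Theorem \ref{left}(ii) can be read backwards: a tame wing determines $u$ up to asymptotic equivalence. To recover $g$, exactly one more condition is needed.

\begin{proposition}[From wing to tail]\label{converse}
Let $h$ be non-decreasing, and suppose that the right wing of at least one return follows $h$. Then $g\sim h$ holds for all such returns if and only if $h\in\cT$ and
\begin{equation}
\liminf_{k\to\infty}\frac{h(k+\epsilon h(k))}{h(k)}>1\quad\text{for every }\epsilon>0. \tag{P}
\end{equation}
\end{proposition}

\begin{proof}
Assume $h\in\cT$ and (P), and let $L\sim h$. By Lemma \ref{mono}(c), $g\ge u\sim h$. Put $y=k+\epsilon h(k)$. By (P), $L(y)-L(k)\to\infty$. So for large $k$,
\[
\tfrac12c(k)\le c(k)-c(y)=\int_k^ye^x\bar F(x)\,dx\le e^{\epsilon h(k)-g(k)} .
\]
Thus $g\le(1+\epsilon+o(1))h$ for every $\epsilon>0$, and $g\sim h$.

Conversely, assume that $g\sim h$ for all such returns, and let $X$ be one of them. Then $L\sim g$, so $h\in\cB$ by Theorem \ref{bingham}. Suppose that (P) fails. Then there are $\epsilon>0$ and $k_n\to\infty$ such that $y_n=k_n+\epsilon h(k_n)$ satisfies $y_n<k_{n+1}$ and $h(y_n)\sim h(k_n)$.

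Move the mass of each interval $(k_n,y_n)$ to its two endpoints, preserving the mean of $e^X$ on that interval. Call the new return $\tilde X$. Call prices with log-strike outside these open intervals are unchanged, since their payoffs are affine in $e^X$ on each $[k_n,y_n]$. On $[k_n,y_n]$, monotonicity gives $L(k_n)\le\tilde L\le L(y_n)$. Hence $\tilde L\sim h$. But $\tilde X$ has no mass in $(k_n,y_n)$, so
\[
c(k_n)=\tilde c(k_n)\ge(e^{y_n}-e^{k_n})\,\PP[\tilde X>k_n].
\]
This gives $\tilde g(k_n)\ge(1+\epsilon+o(1))h(k_n)$, a contradiction.
\end{proof}

For example, assume (IR) and $-\log c\in R_\alpha$. Then $L(k)\ge\eta k$ eventually for some $\eta>0$, so $\alpha\ge1$ and $h=L$ satisfies (P). Hence $-\log\bar F\sim k+L\in R_\alpha$. The implication (ii)$\implies$(iii) in \cite[Theorem 1]{BF} is therefore an equivalence, with no Tauberian side condition.

\section{Left-Wing Smile Asymptotics}

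\begin{proof}[Proof of Theorem \ref{left}, and of Theorem \ref{univ} for the left wing]
The Black-Scholes put with log-strike $-k$ and volatility $\sigma$ costs $e^{-k}c_{BS}(k,\sigma)$. By put-call parity and Fubini's theorem,
\[
c_{BS}(k,V(-k))=e^kp(-k)=\int_0^\infty e^{-t}F(-k-t)\,dt .
\]
So $L(k)=-k-\log p(-k)$ satisfies (\ref{defL}) with $u(k)=-\log F(-k)$, and Lemma \ref{pricevol} gives (\ref{AL}). If there is a density, then $e^{-u(k)}=\int_k^\infty e^{-\gamma}$. Theorem \ref{left} now follows from Lemma \ref{dens} and from Lemma \ref{mono}(c) with $s=0$ and $s=1$. The proofs of the bounds in Theorem \ref{univ}(i) and (ii) used only (\ref{defL}) and Lemma \ref{pricevol}, so they apply unchanged.
\end{proof}

\section{Examples}\label{examples}

To treat both wings together, let $(Y,\Q)$ be $(X,\,e^X d\PP)$ on the right and $(-X,\PP)$ on the left. Then $e^{-u(k)}=\Q[Y>k]$, where on the left all such events are to be read with $\ge$ in place of $>$. Lemma \ref{mono}(a) gives
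\begin{equation}\label{test}
u(k)\le L(k)\le u(k+t)+\log(1+1/t),\qquad t>0 .
\end{equation}

\subsection{The Black-Scholes Model}

Here $u=-\log\Phi(-\sqrt{2A})=A+\frac12\log A+O(1)$ for large $k$. So $\theta(k)\to-\frac12$, the midpoint of the range in Theorem \ref{univ}(i).

\subsection{General Stochastic Volatility Models}

Let $W$ be a Brownian motion and $\sigma$ a progressively measurable process, both for a filtration $(\mathcal G_t)$. Let $W^\perp$ be a Brownian motion independent of $\mathcal G_T$. With $|\rho|<1$ and $\bar\rho=\sqrt{1-\rho^2}$, put
\[
X=\int_0^T\sigma_t\,(\rho\,dW_t+\bar\rho\,dW^\perp_t)-\frac\xi2,\qquad\xi=\int_0^T\sigma_t^2\,dt .
\]
We assume only that $0<\xi<\infty$ almost surely and that $\E e^X=1$. The volatility may be rough or non-Markovian, and (IR) and (IL) may fail.

\begin{proposition}\label{sv}
In both wings $u$ is tame and, with no exceptional set,
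\[
A=u-\tfrac12\log u+O\bigl(\log(2+u/k)\bigr).
\]
\end{proposition}

\begin{proof}
We condition on $\mathcal G_T$, as in the mixing formula of Romano and Touzi \cite{RT}. Given $\mathcal G_T$, the variable $Y$ is Gaussian under $\Q$ with variance $\bar\rho^2\xi$, because exponential tilting changes only the mean. The main step is to discard small values of $\xi$.

A positive local martingale is a supermartingale, so $\E\exp(qX-q(q-1)\xi/2)\le1$ for all real $q$. Taking $q=1+z$ on the right and $q=-z$ on the left gives
\[
\Q[Y>k,\ \xi\le\delta]\le\exp\bigl(-zk+z(1+z)\delta/2\bigr),\qquad z,\delta>0 .
\]
Fix $k\ge1$ and write $u=u(k)$. Choose $z=2(u+1)/k$ and $\delta=k/(1+z)$. The right side is then $e^{-u-1}$.

Define $D$ by $\Q[Y>k\mid\mathcal G_T]=\Phi(-D)$, and let $D_0=\sqrt{2u+4}$. On $\{D>D_0\}$ we have $\Phi(-D)\le e^{-u-2}$. Hence the event $S=\{\xi>\delta,\ D\le D_0\}$ satisfies
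\[
\E_\Q[\Phi(-D);S]\ge(1-e^{-1}-e^{-2})e^{-u}\ge e^{-u-1}.
\]
Let $t=\bar\rho\sqrt\delta/D_0$. The normal hazard rate obeys $\Phi'(x)/\Phi(-x)\le1+x^+$, and $D_0\ge2$. So on $S$,
\[
\Q[Y>k+t\mid\mathcal G_T]\ge\Phi(-D-1/D_0)\ge e^{-2}\Phi(-D).
\]
It follows that $u(k+t)\le u+3$. Moreover
\[
\frac1t=\frac{\sqrt{(k+2u+2)(2u+4)}}{\bar\rho\,k}=O(1+u/k).
\]
By (\ref{test}), $0\le L-u\le\log(1+u/k)+O(1)$. In particular $L\sim u$, so $u$ is tame. The expansion now follows from (\ref{AL}).
\end{proof}

Thus every such model satisfies $V(-k)^2/k\sim\psi[-\log F(-k)/k]$. If $u=O(k)$ in either wing, we obtain the two-term formula
\[
V=\sqrt{2k+2u-\log u}-\sqrt{2u-\log u}+O(u^{-1/2}).
\]

\subsection{Exponential L\'evy Models}

\begin{proposition}
Let the return $X$ be infinitely divisible, and fix a wing. Suppose that $X$ has a non-zero Gaussian part, or that its L\'evy measure $\nu$ charges the half-line on the side of that wing. Then $u$ is tame and $A=u+O(\log u)$, with no exceptional set.
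\end{proposition}

\begin{proof}
Under $\Q$, the variable $Y$ is infinitely divisible with the same Gaussian variance $v$. Its L\'evy measure is $e^x\nu(dx)$ on the right, and the reflection of $\nu$ on the left.

If $v>0$, condition on the non-Gaussian part. The argument for Proposition \ref{sv}, with $S=\{D\le D_0\}$ and $t=\sqrt v/D_0$, gives $u(k+t)\le u(k)+3$.

Otherwise $Y=Y_0+J_1+\dots+J_N$, where $Y_0,N,J_1,J_2,\dots$ are independent, $N$ is Poisson with mean $\lambda>0$, and $J_i\ge t$ for a fixed $t>0$. Then
\[
\Q[Y>k+t,\ N=n+1]\ge\frac{\lambda}{n+1}\,\Q[Y>k,\ N=n].
\]
For $n_0=u(k)+2\lambda+1$ we have $\Q[N>n_0]\le e^{\lambda(e-1)-n_0}\le e^{-u(k)-1}$. Summing over $n\le n_0$ gives $u(k+t)\le u(k)+\log u(k)+O(1)$.

In both cases (\ref{test}) gives $L=u+O(\log u)$. Now apply Lemma \ref{mono}(c) and (\ref{AL}).
\end{proof}

\subsection{Carr-Wu's Model: the Left Wing}

In the finite moment logstable model \cite{CW} with index $\alpha\in(1,2)$, the stable law has $F(-k)\sim Ck^{-\alpha}$ and $f(-k)\sim\alpha Ck^{-\alpha-1}$. From (\ref{test}) with $t=1$ and (\ref{AL}),
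\[
A(k)=\alpha\log k-\tfrac12\log\log k+O(1),
\]
which is consistent with \cite{RJ}. The wing follows $u$ but not $\gamma\sim(\alpha+1)\log k$. This is what Theorem \ref{left} predicts, since $\gamma$ violates (G).

\section{Further Examples and Discussion}\label{further}

We first prove the optimality statements of Theorem \ref{univ}(i). In either wing, any right-continuous non-decreasing $u\to\infty$ arises from a return for large $k$, up to its values at jumps. Indeed, $u$ prescribes the law of $X$ beyond a large threshold, and the remaining mass can be placed at one point chosen so that $\E e^X=1$.

\emph{The constant $-3/2$.} Let $u(k)=e^{\lfloor k\rfloor}$. On the intervals $(n,n+\frac12)$, (\ref{test}) with $t=\frac14$ gives $L=u+O(1)$. By (\ref{AL}),
\[
A=u-\tfrac32\log u+\log k+O(1)
\]
there. So $\theta\to-\frac32$ along a set of infinite measure. This $u$ violates (J), so $A\not\sim u$ and $\theta$ is unbounded above. Hence $E$ cannot be omitted, even under (IR) or (IL).

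\emph{The constant $1/2$.} Let $u(k)=2^n\bigl(1+\min(k-2^n,1)\bigr)$ for $2^n\le k<2^{n+1}$. For $k\in[2^n,2^n+\frac12]$ we have $u(k+t)-u(k)\ge2^n\min(t,\frac12)$, so (\ref{defL}) gives
\[
e^{u-L}\le2^{-n}+e^{-2^{n-1}}.
\]
Together with (\ref{test}) for $t=2^{-n}$, this shows that $L=u+\log u+O(1)$. Since $u=O(k)$, we get $A=u+\frac12\log u+O(1)$. So $\theta\to\frac12$ along a set of infinite measure. This completes the proof of Theorem \ref{univ}.

\emph{Regular variation alone does not suffice.} For large $k$ let
\[
\bar F(k)=\exp\bigl\{-k(2+\sin\log\log k)-(\log k)^2\bigr\}.
\]
This function is eventually decreasing and $e^k\bar F(k)$ is integrable at infinity, so it is the tail of a return. We have $-\log\bar F\in R_1$, and $g$ satisfies (J) and (G). The sine equals $-1$ at some $x\ge k+1$ with $\log x\le e^{2\pi}\log(k+1)$. Hence
\[
c(k)\ge(e^x-e^k)\bar F(x)\ge\tfrac12e^{-(\log x)^2},
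\]
so $L=O((\log k)^2)$ and $V(k)^2/k\to2$. But $\liminf\psi[g(k)/k]=\psi[2]<2$. So (IR) cannot simply be deleted from \cite[Theorem 1]{BF}; the condition which fails here is (M).

\emph{The typical second term.} Let $X$ be any return with $u=O(k)$. Then $L=O(k)$ by (\ref{test}), and (\ref{ode}) gives $\int_K^{2K}e^{L-u}dk=O(K)$. By (\ref{AL}),
\[
|A-u+\tfrac12\log u|\le L-u+O(1).
\]
So the left side exceeds $\lambda$ only on a fraction $O(e^{-\lambda})$ of $[K,2K]$. In this sense the term $-\frac12\log u$ of Proposition \ref{sv} is present for all such returns.

\emph{Varying maturities.} The constant in Theorem \ref{univ}(ii) does not depend on the return. Along any sequence of returns and strikes with $k\ge k_0$ and $u(k)\to\infty$, we therefore have $A\sim\Lambda$. The argument based on (\ref{gap}) involves one strike at a time. It shows that $A\sim u$ along the sequence if and only if $u$ satisfies (J) along the sequence. In the left wing, (J) is implied by the regular decay hypothesis of \cite{CC}, and no bound on the maturity is needed. We have not treated strikes which tend to the money, for which see \cite{CC}, or prices with an atom at zero, for which see \cite{DHJ}.

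\section{Appendix}\label{appendix}

\begin{proof}[Proof of Lemma \ref{pricevol}]
Let $\phi=\Phi'$ and $a=k/\sigma-\sigma/2$, so that $\sigma=\sqrt{a^2+2k}-a$. If $a\ge0$, this identity says that $\sigma^2/k=\psi[A/k]$. The formula for vega gives $c_{BS}(k,\sigma)=\int_0^\sigma\phi(k/v-v/2)\,dv$. Substituting $v=\sqrt{x^2+2k}-x$, we obtain
\[
e^{-L}=\int_a^\infty\phi(x)\,\omega(x)\,dx,\qquad\omega(x)=1-\frac{x}{\sqrt{x^2+2k}}>0 .
\]
For $x\ge0$ and $y=\sqrt{x^2+2k}$ we have $\omega(x)=2k/(y(x+y))$. Hence
\[
\frac{k}{x^2+2k}\le\omega(x)\le\frac{2k}{x^2+2k}.
\]
If $a<2$, then $e^{-L}\ge\phi(3)\,k_0/(9+2k_0)$, by integrating over $[2,3]$. So $a\ge2$ once $L$ exceeds a constant depending only on $k_0$.

Let $a\ge2$. For an upper bound on the integral, use $\Phi(-a)\le\phi(a)/a$. For a lower bound, integrate over $[a,a+1/a]$, where $x^2\le a^2+3\le2a^2$. The result is
\[
\frac{e^{-3/2}}{4}\,\frac{\phi(a)}{a\,(1+A/k)}\le e^{-L}\le\frac{\phi(a)}{a\,(1+A/k)} .
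\]
Therefore $L\ge A$ and
\[
L=A+\tfrac12\log A+\log(1+A/k)+O(1),
\]
with an absolute implied constant. Since $A\ge2$ and $k\ge k_0$, the ratio $L/A$ lies between $1$ and a constant depending only on $k_0$. So $A$ may be replaced by $L$ inside both logarithms, at a cost bounded in terms of $k_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} S. Benaim and P. Friz, Regular variation and smile asymptotics, \emph{Math. Finance} 19 (2009); arXiv:math/0603146.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CC} F. Caravenna and J. Corbetta, General smile asymptotics with bounded maturity, \emph{SIAM J. Financial Math.} 7 (2016); arXiv:1411.1624.

\bibitem{CW} P. Carr and L. Wu, The finite moment log stable process and option pricing, \emph{J. Finance} 58 (2003).

\bibitem{DHJ} S. De Marco, C. Hillairet and A. Jacquier, Shapes of implied volatility with positive mass at zero, arXiv:1310.1020.

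\bibitem{GL} K. Gao and R. Lee, Asymptotics of implied volatility to arbitrary order, \emph{Finance Stoch.} 18 (2014).

\bibitem{G1} A. Gulisashvili, Asymptotic formulas with error estimates for call pricing functions and the implied volatility at extreme strikes, \emph{SIAM J. Financial Math.} 1 (2010); arXiv:0906.0394.

\bibitem{G2} A. Gulisashvili, Asymptotic equivalence in Lee's moment formulas for the implied volatility and Piterbarg's conjecture, arXiv:1007.5353.

\bibitem{H} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, 1964.

\bibitem{Lee} R. Lee, The moment formula for implied volatility at extreme strikes, \emph{Math. Finance} 14 (2004).

\bibitem{RJ} V. Raval and A. Jacquier, The log moment formula for implied volatility, arXiv:2101.08145.

\bibitem{RT} M. Romano and N. Touzi, Contingent claims and market completeness in a stochastic volatility model, \emph{Math. Finance} 7 (1997).

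\bibitem{Te} M. R. Tehranchi, Uniform bounds for Black-Scholes implied volatility, \emph{SIAM J. Financial Math.} 7 (2016); arXiv:1512.06812.

\end{thebibliography}

\end{document}
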